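\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=630pt,textwidth=468pt,centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\av}{\mathbb E}
\newcommand{\nA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Stable recovery of positive semidefinite matrices at the identifiability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
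About $4r(n-r)$ linear measurements are needed to distinguish all positive semidefinite $n\times n$ matrices of rank $r$, whatever the recovery method. Uniform and stable recovery by convex optimization has been known from $Crn$ measurements with a large constant $C$. We close this gap. For every $\eps>0$ and every rank $r\le n/2$ we construct at most $(1+\eps)4r(n-r)+1$ rank-one measurements from which least squares over the positive semidefinite cone recovers all such matrices. Recovery is stable under noise and under passing to approximately low rank, with constants that depend on $\eps$ only. In particular, PhaseLift stably recovers all signals in $\CC^n$ from $(4+\eps)n$ intensities. If the constants may depend on the dimension, then $4r(n-r)+1$ rank-one measurements suffice. For PhaseLift this lowers the known count from $5n-6$ to $4n-3$. The measurements come from algebraic functions on Riemann surfaces modelled on expander graphs when the rank is bounded, and from Gaussian vectors with graded variances when it is large.
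\end{abstract}

\maketitle

\section{Introduction}

In phase retrieval and in quantum state tomography one wants to reconstruct a positive semidefinite matrix $X\in\CC^{n\times n}$ of (approximate) rank $r$ from data
\begin{equation}\label{eq:meas}
y=\nA(X)+w,\qquad \nA(X)=(a_i^*Xa_i)_{i=1}^m,
\end{equation}
where $a_1,\dots,a_m\in\CC^n$ and $w\in\RR^m$ is noise. The simplest convex method for this task is
\begin{equation}\label{eq:ls}
\min_{Z\succcurlyeq0}\norm{\nA(Z)-y}_{\ell_2}.
\end{equation}
It needs neither the rank nor the noise level. We ask how small $m$ can be if \eqref{eq:ls} is to recover all such $X$ stably.

Two kinds of results bear on this question. The first concerns injectivity. For $r\le n/2$, generic frames with $m\ge4r(n-r)$ vectors separate the positive semidefinite matrices of rank at most $r$ \cite{KW}; see \cite{CEHV} for $r=1$. This count is nearly necessary. A map that separates these matrices embeds the Grassmannian of rank-$r$ projectors smoothly in $\RR^m$. The non-embedding theorems used in \cite{HMW,KVW} then give
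\begin{equation}\label{eq:lower}
m\ge4r(n-r)-2r\log_2n .
\end{equation}

The second kind concerns stable algorithms. Following \cite{CL,KRT}, Kabanava, Kueng, Rauhut and Terstiege \cite{KKRT} proved that \eqref{eq:ls} is uniformly stable for $m\ge Crn$ Gaussian vectors. They remark that no practical and stable method accompanies the count $4r(n-r)$. Recent work treats further ensembles and condition numbers \cite{Gil,HL,SX}, but does not approach this count. For standard random measurements the loss is not an artifact of the proofs. With real Gaussian maps and $r\ll n$, nuclear norm minimization needs three times the number of degrees of freedom even for a single matrix \cite{DGM}, whereas \eqref{eq:lower} is twice that number. Message passing does better in experiments \cite{RG}, but these too concern a single matrix.

\subsection{Stable recovery from the minimal number of measurements}

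Our main result says that convexity and stability cost an arbitrarily small fraction of additional measurements. We write $X_c$ for the difference between $X$ and its best rank-$r$ approximation, and $\norm\cdot_p$ for the Schatten norms.

\begin{theorem}\label{th:main}
For every $0<\eps\le1$ there is a constant $C_\eps$ with the following property. For all $1\le r\le n/2$ there are
\[
m\le(1+\eps)\,4r(n-r)+1
\]
vectors $a_i\in\CC^n$ of length $\sqrt n$ such that, for all $X,Z\succcurlyeq0$ and $1\le p\le2$,
\begin{equation}\label{eq:main}
\norm{Z-X}_p\le\frac{C_\eps}{r^{1-1/p}}\norm{X_c}_1+\frac{C_\eps r^{1/p-1/2}}{\sqrt m}\norm{\nA(Z)-\nA(X)}_{\ell_2}.
\end{equation}
In particular, every minimizer $Z^\sharp$ of \eqref{eq:ls} obeys
$\norm{Z^\sharp-X}_F\le C_\eps\norm{X_c}_1/\sqrt r+2C_\eps\norm w_{\ell_2}/\sqrt m$.
\end{theorem}

Inequality \eqref{eq:main} is the conclusion of \cite[Theorem 4]{KKRT}, with the same scaling. By \eqref{eq:lower}, the factor $4$ cannot be lowered for any rank or any recovery method. Our proof gives a very large $C_\eps$, so the theorem locates the threshold but does not supply a practical design. Positivity is essential to the argument, and we make no claim for general rectangular matrices.

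\subsection{Exact recovery with one additional measurement}

Even without stability, the best count we know for uniqueness within the positive semidefinite cone is $4r(n-r)+n-2r$, due to Chen et al.\ \cite{Chen}. Kech \cite{Kech} gave explicit versions, including $5n-6$ rank-one measurements for $r=1$. The excess $n-2r$ can be replaced by $1$.

\begin{theorem}\label{th:exact}
For all $1\le r\le n/2$ there are $m=4r(n-r)+1$ vectors in $\CC^n$ such that
$\{Z\succcurlyeq0:\nA(Z)=\nA(X)\}=\{X\}$
for every $X\succcurlyeq0$ of rank at most $r$.
\end{theorem}

\subsection{Methods}

The kernel of $\nA$ has to avoid all matrices with at most $r$ negative eigenvalues. These form a set of full dimension, so a dimension count does not apply directly. For Theorem~\ref{th:exact} we view a matrix as a polynomial in two variables. If it vanishes to order $2r$ on the diagonal, then its next coefficient has a fixed sign, and one more measurement removes it. For bounded rank we make this stable by passing to a covering of the sphere whose sheets form an expander. For large rank we use that an ill-conditioned congruence turns a bound on the number of negative eigenvalues into rank bounds for off-diagonal corners. The resulting matrices depend on about $4r(n-r)$ parameters.

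Several ideas are borrowed. Evaluations of polynomials serve as measurements in \cite{BH,FS,Kech}. Passing from the line to a curve of higher genus is the idea of algebraic geometry codes \cite{Gop}. Expansion is linked to the stability of phase retrieval in \cite{ABFM,GR}. Matrices with low-rank corners are known as quasiseparable \cite{EG}, and Lemma~\ref{lm:corner} uses successive truncation as in \cite{Ose}. Lemma~\ref{lm:small} adapts the double sampling argument of Koml\'os, Pach and Woeginger \cite{KPW}.

\subsection{Notation}
The space of Hermitian $n\times n$ matrices is $\mathcal H_n$, and $\norm\cdot_F=\norm\cdot_2$. In every dimension, $\cK_r$ denotes the closed cone of Hermitian matrices with at most $r$ negative eigenvalues. It is preserved by $M\mapsto T^*MT$, also for rectangular $T$. The entries of a standard complex Gaussian vector have second absolute moment one.

\section{Applications}

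\subsection{Phase retrieval}
For $X=xx^*$ the data are the intensities $|\langle a_i,x\rangle|^2+w_i$, and \eqref{eq:ls} is a version of PhaseLift. The case $r=1$ of our theorems reads as follows.

\begin{corollary}
Let $n\ge2$ and $\eps>0$. There are $m\le(4+\eps)n$ vectors of length $\sqrt n$ such that, for all $x\in\CC^n$ and all $w$, every minimizer of \eqref{eq:ls} obeys $\norm{Z^\sharp-xx^*}_F\le C'_\eps\norm w_{\ell_2}/\sqrt m$. Exact recovery of all $xx^*$ from noiseless data is possible with $4n-3$ vectors.
\end{corollary}

\subsection{Quantum information}
With $p=1$, Theorem~\ref{th:main} bounds the trace norm error in the tomography of approximately low-rank states. Theorem~\ref{th:exact} has the following consequence for informational completeness.

\begin{corollary}
For $r\le n/2$ there is a POVM with $4r(n-r)+1$ rank-one elements that distinguishes each state of rank at most $r$ from all other states.
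\end{corollary}
\begin{proof}
The vectors of Theorem~\ref{th:exact} span $\CC^n$, so $S=\sum_ia_ia_i^*$ is invertible. The matrices $S^{-1/2}a_ia_i^*S^{-1/2}$ form a POVM, and congruence preserves rank and positivity.
\end{proof}

\section{The null space property for positive semidefinite matrices}

Write the negative part of $M\in\mathcal H_n$ as $N+E$, where $N\succcurlyeq0$ is its best rank-$r$ approximation and $E\succcurlyeq0$. Put $\nu_r(M)=\tr E$. Then $M+E\in\cK_r$ and
\begin{equation}\label{eq:nuc}
|M|=M+2N+2E,\qquad\norm M_1\le|\tr M|+2\sqrt r\norm M_F+2\nu_r(M).
\end{equation}
Conversely, if $M+E'\in\cK_r$ with $E'\succcurlyeq0$, then $\nu_r(M)\le\tr E'$ by Weyl's inequalities.

\begin{definition}
The map $\nA$ has the \emph{positive null space property} of order $r$ with constant $C$ if
\begin{equation}\label{eq:nsp}
\norm M_F+\frac{\norm M_1}{\sqrt r}\le C\Big(\frac{\nu_r(M)}{\sqrt r}+\frac{\norm{\nA(M)}_{\ell_2}}{\sqrt{rn}}\Big)\quad\text{for all }M\in\mathcal H_n .
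\end{equation}
\end{definition}

It suffices to prove \eqref{eq:nsp} for vectors of length $O(\sqrt n)$, because lengthening a vector only helps. We may also enlarge $n$ slightly: pad $M$ with zeros and project the vectors back to $\CC^n$.

The next two statements are proved in Sections~\ref{sec:surf} and~\ref{sec:gauss}.

\begin{proposition}\label{pr:bounded}
Given $\eps$ and $r$, there are $n_0$ and $C$ such that for all $n\ge n_0$, property \eqref{eq:nsp} holds for a family of at most $(1+\eps)4r(n-r)$ vectors of length $\sqrt n$.
\end{proposition}

\begin{proposition}\label{pr:large}
Given $\eps$, there are $r_0$ and $C$ such that the same conclusion holds whenever $r_0\le r\le n/2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For given $\eps$, the two propositions leave out finitely many pairs $(r,n)$. For these we use the vectors of Theorem~\ref{th:exact}. Its proof shows that $\ker\nA\cap\cK_r=\{0\}$, which implies \eqref{eq:nsp} by compactness. So \eqref{eq:nsp} holds in all cases, with a constant depending on $\eps$ only.

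Let $M=Z-X$. Then $M+X_c\in\cK_r$, so $\nu_r(M)\le\norm{X_c}_1$. H\"older's inequality gives $\norm M_p\le r^{1/p-1/2}(\norm M_F+\norm M_1/\sqrt r)$. Since $m\le9rn$, we obtain \eqref{eq:main}.
\end{proof}

\section{Measurements generated by polynomials}

Let $I$ be a real interval and let $f(\xi,x)$ be holomorphic near $I\times I$. Define functions $s_l$ on $I$ by
\begin{equation}\label{eq:jets}
f(z-iy,z+iy)=\sum_{l\ge0}s_l(z)y^l .
\end{equation}

\begin{lemma}\label{lm:sign}
Suppose that $(f(z_a,z_b))_{a,b}\in\cK_r$ for every finite family of points of $I$, and that $s_l=0$ for $l<2r$. Then $s_{2r}\ge0$ on $I$. If also $s_{2r}=0$, then $f=0$.
\end{lemma}
\begin{proof}
Let $f\ne0$, let $l\ge2r$ be minimal with $s_l\neq0$, and take an interior point $z$ with $s_l(z)\ne0$. As $h\downarrow0$,
\[
h^{-l}f(z+h\xi,z+hx)\longrightarrow s_l(z)\Big(\frac{x-\xi}{2i}\Big)^l .
\]
Evaluate at $l+1$ distinct real points and invert the Vandermonde matrix. It follows that the coefficient matrix of the limit lies in $\cK_r$. This matrix is antidiagonal, with $l+1$ nonzero entries. It splits into $\lfloor(l+1)/2\rfloor$ blocks of size two, each with one negative eigenvalue, and for even $l$ a middle entry with the sign of $s_l(z)$. Hence $l=2r$ and $s_{2r}(z)>0$.
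\end{proof}

We read off Taylor coefficients from clusters of points. Let $F(y)=\sum s_ly^l$ be holomorphic for $|y|\le1/4$, let $\sigma=\pm1$, and put $w=\max_{1\le u\le t}|F(\sigma\delta u)|$. For small $\delta$ and $C=C(t)$,
\begin{align}
|s_l|&\le C\Big(\delta^{-l}w+\sum_{l'\ge t}(t\delta)^{l'-l}|s_{l'}|\Big)\qquad(l<t),\label{eq:int1}\\
\Big|s_{t-1}+\sigma\delta\tbinom{t+1}2s_t\Big|&\le C\big(\delta^{1-t}w+\delta^2\sup|F|\big).\label{eq:int2}
\end{align}
The first bound comes from inverting a Vandermonde matrix, the second from the divided difference of $F$ at the $t$ points. We also use the identity
\begin{equation}\label{eq:alt}
\sum_{z=1}^q(-1)^z\tbinom{q-1}{z-1}P(z)=0\qquad\text{for polynomials $P$ of degree at most }q-2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Let $v(x)=(1,x,\dots,x^{n-1})^T$ and $q=2(n-2r)+2$. For $z=1,\dots,2n-1$, let $t_z$ be the number of $l\in\{0,\dots,2r-1\}$ with $z\le2(n-l)-1$. Then increase $t_q$ by one, so that $t_z=2r$ for all $z\le q$. The measurement vectors are
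\[
v\big(z+i\delta(-1)^zu\big),\qquad1\le u\le t_z .
\]
Their number is $1+\sum_{l<2r}(2(n-l)-1)=4r(n-r)+1$. Since $Z-X\in\cK_r$, it suffices to show that $\ker\nA\cap\cK_r=\{0\}$ for small $\delta$.

Suppose instead that along a sequence $\delta\to0$ there are matrices $M\in\ker\nA\cap\cK_r$ of norm one. Put $f(\xi,x)=v(\xi)^TMv(x)$, so that $v(x)^*Mv(x)=f(\bar x,x)$. Let $S_l$ be the norm of the coefficient vector of the polynomial $s_l$. If $s_0,\dots,s_{l-1}$ vanish, then $f$ is divisible by $(x-\xi)^l$, and so $\deg s_l\le2(n-1-l)$. By linearity, in general the coefficients of $s_l$ above this degree are $O(\sum_{l'<l}S_{l'})$. For $l<2r$ there are at least $2(n-l)-1$ nodes with $t_z>l$. Hence \eqref{eq:int1} gives
\[
S_l\le C\Big(\sum_{l'<l}S_{l'}+\sum_{l'>l}\delta^{l'-l}S_{l'}\Big)\qquad(l<2r).
\]
Put $u_l=\delta^{l-2r}S_l$ for $l<2r$. Downward induction yields $u_l\le C'(1+\delta\max_{l'}u_{l'})$. Therefore $S_l=O(\delta^{2r-l})$.

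In particular, $s_{2r-1}$ is within $O(\delta^2)$ of a polynomial of degree at most $q-2$. Combining \eqref{eq:int2} and \eqref{eq:alt}, we get
\[
\sum_{z=1}^q\tbinom{q-1}{z-1}s_{2r}(z)=O(\delta).
\]
Now take a limit point $M\ne0$. It lies in $\cK_r$ and has $s_l=0$ for $l<2r$. By Lemma~\ref{lm:sign}, $s_{2r}\ge0$, so $s_{2r}$ vanishes at $1,\dots,q$. Its degree is less than $q$, so $s_{2r}=0$. Lemma~\ref{lm:sign} now g$\,$ives $M=0$, a contradiction.
\end{proof}

\section{Measurements generated by Riemann surfaces}\label{sec:surf}

In this section we prove Proposition~\ref{pr:bounded}. Polynomials of high degree can concentrate on distant intervals, which destroys stability. We therefore keep the degree bounded and use many sheets.

\subsection{The construction}
There are absolute constants $d$ and $\lambda<1$ with the following property. For every $J$ there are involutions $\pi_1,\dots,\pi_d$ of $\{1,\dots,J\}$ whose average has norm at most $\lambda$ on functions of mean zero. To obtain them, colour the edges of a bounded-degree expander \cite{HLW} and add the identity.

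Fix $d$ disjoint segments in $\{\operatorname{Im}x\ge2\}$. Cut $J$ copies of the Riemann sphere along these segments and their mirror images in the real axis. Along the $e$-th segment and its mirror image, glue sheet $j$ crosswise to sheet $\pi_e(j)$. The result is a connected compact Riemann surface, of genus at most $(d-1)J+1$ by the Riemann--Hurwitz formula. Let $\Sigma$ be the set of the $4d$ endpoints, and put $\omega(x)=\prod_{\sigma\in\Sigma}(x-\sigma)$. This polynomial is positive on $\RR$.

Let $V_N$ be the space of meromorphic functions on the surface whose poles lie over $\infty$ and have order at most $N$. Riemann's inequality gives $\dim V_N\ge J(N-d+1)$. We write $\psi_j$ for the branch of $\psi$ on sheet $j$, and $\av_j$ for the average over the sheets. By symmetry of the gluing, $\bar\psi_j(x)=\overline{\psi_j(\bar x)}$ defines another element of $V_N$.

\begin{lemma}\label{lm:sample}
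Let $q>N$, $p\in\{1,2\}$, $\psi\in V_N$, and put $h(x)=(\av_j|\psi_j(x)|^p)^{1/p}$. On every fixed disc, $h\le C\max\{h(1),\dots,h(q)\}$, where $C$ does not depend on $J$ or $\psi$.
\end{lemma}
\begin{proof}
The function $h$ is single-valued and continuous, and $\log h$ is subharmonic on $\CC$. Enlarge the disc so that it contains the unit discs around the nodes $1,\dots,q$, and normalize the maximum of $h$ on it to one. Suppose that $h\le\kappa<1/4$ at the nodes. The Schwarz lemma gives $h\le3\kappa$ within distance $\kappa$ of them. With $\alpha=N/q<1$, the function $\log h(x)-\alpha\sum_z\log|x-z|$ is subharmonic and bounded above outside these small discs. The maximum principle yields $1\le C\kappa^{1-\alpha}$.
\end{proof}

Fix an integer $b>d$ so large that $q=2b+8dr+2$ satisfies $q\le(2+\eps)(b-d)$, and put $J=\lceil n/(b-d)\rceil$. For the rest of the section, constants may depend on $r$ and $b$, but not on $J$. Let $T_j\psi=(\psi_j(1),\dots,\psi_j(q))$, and give $V_b$ the Hilbert norm $\norm\psi^2=\av_j\norm{T_j\psi}_{\ell_2}^2$.

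By Kashin's theorem \cite{Kas}, $\CC^{qJ}$ has a subspace of codimension at most $J$ on which $\norm x_{\ell_1}\ge2c\sqrt{qJ}\norm x_{\ell_2}$, with $c=c(q)>0$. Its intersection with $V_b$ has dimension at least $J(b-d)\ge n$. Identify $\CC^n$ isometrically with a subspace of this intersection, and restrict the $T_j$ to it. With $K=c^{-2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:spread}
\av_jT_j^*T_j=\id,\qquad\av_j\big[1_{j\notin S}T_j^*T_j\big]\succcurlyeq c^2\id\quad\text{whenever }|S|\le J/K .
\end{equation}
The measurement vectors are those representing the functionals
\[
\psi\mapsto\psi_j\big(z+i\delta(-1)^zu\big),\qquad1\le j\le J,\quad1\le z\le q,\quad1\le u\le2r .
\]
Their lengths are $O(\sqrt J)$ by Lemma~\ref{lm:sample}. Their number $m=2rqJ$ is at most $(1+\eps)4r(n-r)$ for large $n$.

\subsection{Proof of Proposition~\ref{pr:bounded}}
We show that for some $\delta>0$, independent of $J$, no $M\in\mathcal H_n$ satisfies
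\begin{equation}\label{eq:hyp1}
\norm M_1=1,\qquad\nu_r(M)\le\delta,\qquad\norm{\nA(M)}_{\ell_1}\le\delta^{2r+1}m .
\end{equation}
By homogeneity this implies \eqref{eq:nsp}. Assume \eqref{eq:hyp1}. Below, $o(1)$ refers to $\delta\to0$, uniformly in $J$ and $M$.

Write $M=\sum_i\lambda_i\psi_i\psi_i^*$ with orthonormal $\psi_i$. Put $f_j(\xi,x)=\sum_i\lambda_i\bar\psi_{i,j}(\xi)\psi_{i,j}(x)$, and let $s_{l,j}$ be its coefficients \eqref{eq:jets} on $I=[1,q]$. The measurements are values of $f_j(\bar x,x)$.

\emph{Step 1: the coefficients of order less than $2r$.}
By Lemma~\ref{lm:sample} with $p=2$ and the mean value inequality,
\[
\av_j\sup_{|y|\le1/4}|f_j(z-iy,z+iy)|\le C\qquad(z\in I).
\]
Hence \eqref{eq:int1} gives $\av_j|s_{l,j}(z)|=O(\delta)$ for $l<2r$ and $z=1,\dots,q$.

The $a$-th derivative of $\psi_i$ has poles of order less than $2a$ at the ramification points, where $\omega^a$ vanishes to order $2a$. Therefore the functions $\omega^ls_{l,j}$ are the branches of an element of $V_{2b+4dl}$. For $l\le2r$ this space is contained in $V_{q-2}$. Lemma~\ref{lm:sample} with $p=1$ gives
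\begin{equation}\label{eq:low}
\av_j\int_I|s_{l,j}|=o(1)\qquad(l<2r).
\end{equation}

\emph{Step 2: a local estimate.}
Let $\Omega$ be a fixed relatively compact domain in the universal cover of $\CC\setminus\Sigma$ that contains a lift of $I$. A Hermitian operator $G$ of finite rank on the Bergman space of $\Omega$ has a kernel $G(x',x)$, antiholomorphic in $x'$ and holomorphic in $x$. Let $s_l$ be the coefficients of $G(\bar\xi,x)$. For fixed $z\in I$, $x,x'\in\Omega$ and $\eta>0$, there is $C_\eta$ such that
\begin{align}
\max\{-s_{2r}(z),0\}&\le\eta\norm G_1+C_\eta\Big(\nu_r(G)+\sum_{l<2r}\int_I|s_l|\Big),\label{eq:loc1}\\
|G(x',x)|&\le\eta\norm G_1+C_\eta\Big(\nu_r(G)+\sum_{l\le2r}\int_I|s_l|\Big).\label{eq:loc2}
\end{align}
Otherwise there would be a sequence with $\norm G_1=1$ along which the bracket tends to zero while the left side stays above $\eta$. By Montel's theorem, a subsequence of the kernels converges locally uniformly. The limit contradicts Lemma~\ref{lm:sign} and the identity theorem.

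Let $R_j$ map $\psi$ to the continuation of $\psi_j$ from $I$ to $\Omega$, and put $G_j=R_jMR_j^*$. The coefficients of $G_j$ are the $s_{l,j}$. Continuation permutes the sheets, so $\av_jR_j^*R_j\preccurlyeq C_\Omega\id$ by Lemma~\ref{lm:sample}. Thus $\av_j\norm{G_j}_1\le C_\Omega$ and $\av_j\nu_r(G_j)\le C_\Omega\delta$.

\emph{Step 3: the coefficient of order $2r$.}
The function $\av_j\omega^{2r-1}s_{2r-1,j}$ is single-valued, hence a polynomial of degree at most $q-2$. By \eqref{eq:int2} and \eqref{eq:alt},
\[
\sum_{z=1}^q\tbinom{q-1}{z-1}\omega(z)^{2r-1}\av_js_{2r,j}(z)=O(\delta).
\]
By \eqref{eq:low} and \eqref{eq:loc1}, the negative parts of the $s_{2r,j}(z)$ have average $o(1)$. So $\av_j|s_{2r,j}(z)|=o(1)$ at the nodes, and Lemma~\ref{lm:sample} extends \eqref{eq:low} to $l=2r$.

Put $M_{jj'}=T_jMT_{j'}^*$, and let $\pi$ be a fixed word in $\pi_1,\dots,\pi_d$. A path from $I$ to $I$ that crosses the corresponding cuts carries sheet $j$ to sheet $\pi(j)$. For a suitable $\Omega$, the entries of $M_{j,\pi(j)}$ are therefore values of $G_j$. By \eqref{eq:loc2},
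\begin{equation}\label{eq:near}
\av_j\norm{M_{j,\pi(j)}}_F=o(1).
\end{equation}

\emph{Step 4: expansion.}
Let $S=\{j:\tr(T_j|M|T_j^*)>K\}$, so that $|S|\le J/K$. The matrices $P_j=1_{j\notin S}|M|^{1/2}T_j^*T_j|M|^{1/2}$ have Frobenius norm at most $K$. With $U=\operatorname{sgn}M$,
\[
\langle P_j,UP_{j'}U\rangle=1_{j,j'\notin S}\norm{M_{jj'}}_F^2\le K\norm{M_{jj'}}_F .
\]
Let $\pi$ be a uniformly random word of length $\ell$. Then \eqref{eq:spread}, the spectral gap and \eqref{eq:near} give
\[
c^4\norm M_F^2\le\av_{j,j'}\langle P_j,UP_{j'}U\rangle\le\av_{j,\pi}\langle P_j,UP_{\pi(j)}U\rangle+\lambda^\ell K^2=o(1)+\lambda^\ell K^2 .
\]
Fix $\ell$ with $\lambda^\ell K^2\le c^4/(100r)$. Since $\tr M=\sum_z\av_js_{0,j}(z)=o(1)$, inequality \eqref{eq:nuc} gives $1\le1/5+o(1)$. This is false for small $\delta$. \qed

\section{Gaussian measurements with graded variances}\label{sec:gauss}

We now prove Proposition~\ref{pr:large}, with $1+O(\eps)$ in place of $1+\eps$. Assume $\eps\le1/10$ and $r\ge4/\eps$. Let $k$ be the largest power of two not exceeding $\eps r$, and put $R=r+k$. Then $R/k\le3/\eps$. In this section, $C$ and $c$ without subscripts are absolute constants.

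For a block matrix $B$, let $\up(B)$ be its strictly upper block triangular part. The \emph{corner} $B[p]$ consists of the block rows $\le p$ and the block columns $>p$. We pad it with zeros when convenient. The Frobenius distance from $B$ to the matrices of rank at most $R$ is denoted by $d_R(B)$.

\subsection{Auxiliary results}
Consider matrices with blocks indexed by $1,\dots,L+1$, where the last block may be empty. For $0<\delta<1$ put $w_q=\delta^{-2(L+1-q)}$ and $c_p=\sqrt{\delta w_p}$. Let $D_p$ act as the scalar $c_p$ on the blocks $q\le p$, and as $w_q/c_p$ on the blocks $q>p$. For Hermitian $H$, define $\widehat H_{qq'}=w_{\max(q,q')}H_{qq'}$.

\begin{lemma}\label{lm:grade}
For $1\le p\le L$,
\begin{equation}\label{eq:zoom}
D_pHD_p=\begin{pmatrix}0&\widehat H[p]\\\widehat H[p]^*&0\end{pmatrix}+\Delta_p,
\end{equation}
where each block of $\Delta_p$ is the corresponding block of $\widehat H$ times a number in $[0,\delta]$. If $H+E\in\cK_r$ with $E\succcurlyeq0$, then
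\[
d_R(\widehat H[p])\le\delta\norm{\widehat H}_F+\norm{D_p}_\infty^2\tr E/\sqrt k .
\]
\end{lemma}
\begin{proof}
For $q\le q'\le p$ the multiplier is $\delta w_p/w_{q'}\le\delta$. For $p<q\le q'$ it is $w_q/(\delta w_p)\le\delta$. This proves \eqref{eq:zoom}.

Remove the $k$ largest eigenvalues from $D_pED_p$. The remainder $E'$ satisfies $\norm{E'}_F\le\tr(D_pED_p)/\sqrt k$ and $D_pHD_p+E'\in\cK_R$. The nonzero eigenvalues of the first summand in \eqref{eq:zoom} are the singular values of $\widehat H[p]$ with both signs. By the Hoffman--Wielandt inequality, its distance from $\cK_R$ is at least $d_R(\widehat H[p])$.
\end{proof}

\begin{lemma}\label{lm:corner}
Let $B=\up(B)$ have $\ell$ blocks of size $k$, and let $Y$ be a matrix, possibly empty, with the same rows. Suppose that $d_R((B[p],Y_{\le p}))\le\zeta$ for $1\le p\le\ell$, where $Y_{\le p}$ consists of the first $p$ block rows. Then there is a limit $(B',W)$ of pairs $(\up(UV^*),U)$ with $U,V\in\CC^{\ell k\times R}$ such that
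\[
\norm{B-B'}_F\le\ell^2\zeta,\qquad\norm{(\id-P_W)Y}_F\le\ell\zeta .
\]
Here $P_W$ is the orthogonal projection onto the range of $W$. If $\ell k\ge2R$, then all matrices $\up(UV^*)$ lie in the closure of the image of a polynomial map of degree two in $4R(\ell k-R)$ real variables.
\end{lemma}
\begin{proof}
Inductively, let the $R$ columns of $W_p$ span the range of a best rank-$R$ approximation of $(P_{W_{p-1}}\oplus\id_k)(B[p],Y_{\le p})$. Then $\norm{(\id-P_{W_p})(B[p],Y_{\le p})}_F\le p\zeta$. Define $B'$ by applying $P_{W_p}$ to block column $p+1$, and put $W=W_\ell$. By construction $W_p=\binom{W_{p-1}A_p}{C_p}$ with $A_p\in\CC^{R\times R}$, and $W_1=C_1$. Perturb the $A_p$ so that they become invertible. Then $W_p$ is the part in the first $p$ block rows of $W_\ell(A_{p+1}\cdots A_\ell)^{-1}$. This gives the required form, with $U=W_\ell$.

For the last claim let $s=\ell k$. It suffices to parametrize the entries $(UV^*)_{ij}$, $i<j$, for generic $U,V$. Normalize the first $R$ rows of $U$ to the identity. For $j\le R$, only $j-1$ entries of row $j$ of $V$ then matter. For $i>s-R$, row $i$ of $U$ enters through only $s-i$ inner products, so it can be supported on its first $s-i$ coordinates. This leaves $2R(s-R)-R$ complex parameters.
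\end{proof}

The next lemma replaces a covering argument. It will be important that its constant does not depend on the size of the coefficients.

\begin{lemma}\label{lm:small}
Let $f_1,\dots,f_{m'}$ be independent random real polynomials of degree at most four on $\RR^D$. Let $N_i\ge0$ be fixed functions whose squares are polynomials of degree at most eight. Fix $0<t\le1/4$, and call the index $i$ \emph{small} at $u$ if $|f_i(u)|<tN_i(u)$. Suppose that this has probability at most $2t$ for each $i$ and $u$. Then, for $D\le s\le m'$,
\[
\PP(\text{at some $u$, at least $s$ indices are small})\le C^{m'}t^{s-D}.
\]
\end{lemma}
\begin{proof}
Fix $s$ indices, and let $\mathcal B$ be the event that they are all small at some $u$. Add independent copies, so that each of these indices has $K=\lfloor1/(4t)\rfloor$ polynomials. For each selection of one polynomial per index, consider the event that at some $u$ exactly the selected ones are small. These $K^s$ events have the same probability $P$. Conditioning on the original polynomials and a witness for $\mathcal B$, we find $P\ge(1-2t)^{Ks}\PP(\mathcal B)\ge2^{-s}\PP(\mathcal B)$.

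The number of these events that occur is at most the number of sign vectors of the $Ks$ polynomials $f^2-t^2N^2$. By Warren's theorem \cite{War,PR}, this number is at most $(CKs/D)^D$. Hence $\PP(\mathcal B)\le C^sK^{D-s}$. Finally, sum over the choices of the $s$ indices.
\end{proof}

Smallness is an open condition, so the conclusion extends to the closure of a parametrized family of matrices. We verify the hypothesis by two estimates. Let $g,g'$ be independent standard complex Gaussian vectors, let $\sigma$ be a real function, and let $M$ be Hermitian. Then
\begin{equation}\label{eq:ball}
\PP\big(|2\re(g^*Hg')+\sigma(g')|<t\norm H_F\big)\le t,\qquad
\PP\big(|g^*Mg-\tr M|<t\norm M_F\big)\le2t .
\end{equation}
For the first, condition on $g'$ and use $\av\norm{Hg'}_{\ell_2}^{-1}\le\sqrt\pi/\norm H_F$, which follows from Jensen's inequality. For the second, $g^*Mg$ is a weighted sum of independent exponential variables. It is thus log-concave with variance $\norm M_F^2$, and its density is at most $1/\norm M_F$ by \cite[Lemma 5.5]{LV}.

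If $n=Jb$ with $b\ge2R$, call an orthogonal projection \emph{admissible} if it is block diagonal with blocks of size $b$, at most $JR/b$ blocks are the identity, and all others have rank at most $2R$.

\begin{lemma}\label{lm:upper}
Let $\Phi$ be a random seminorm on $\CC^{n\times n}$ such that $\PP(\Phi(F)>u\norm F_F)\le e^{-cuRn}$ for each $F$ and all $u\ge1/c$. With probability at least $1-e^{-Rn}$, for all $F$ and all admissible $\Pi$,
\[
\Phi(F)\le C\big(\norm F_F+\norm F_1/\sqrt R\big),\qquad
\Phi(\Pi F\Pi)\le C\big(\norm F_F+\norm F_1/\sqrt b\big).
\]
\end{lemma}
\begin{proof}
For the second bound, fix the positions of the identity blocks. There are at most $2^J$ choices. A matrix $\Pi F\Pi$ of rank at most $b$ and Frobenius norm at most one is a product $W_1S_1S_2^*W_2^*$. Here the $W_i$ are block diagonal, with blocks that are multiples of the identity or have size $b\times2R$. The $S_i$ have $b$ columns and at most $3RJ$ rows. We can take $\norm{S_2}_F\le1$ and the other factors to be contractions. Each factor ranges over the unit ball of a normed space of real dimension at most $6Rn$.

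By multilinearity, the supremum of $\Phi$ over these products is at most twice its maximum over $1/8$-nets of the four balls. A union bound shows that it is at most $C$. For general $F$, split the singular values of $\Pi F\Pi$ into consecutive groups of $b$. The Frobenius norms of the pieces sum to at most $\norm F_F+\norm F_1/\sqrt b$. The first bound follows in the same way from the products $S_1S_2^*$ with $S_i\in\CC^{n\times R}$.
\end{proof}

\subsection{One group of measurements}
Let $b=Lk\ge2R$, and split $\CC^b$ into $L$ blocks of size $k$. Constants $C_L$ may depend on $\eps$ and $L$, and constants $C_\delta$ also on $\delta$. Put
\[
\mu_0=\frac{4R(b-R)}{L-1}\in[2Rk,4Rk],\qquad\mu=\lceil(1+\eps)\mu_0\rceil\le5Rk .
\]
A \emph{group} consists of $\mu$ independent standard complex Gaussian vectors $g_i\in\CC^b$ for each \emph{cut} $p=1,\dots,L-1$. Let $p(i)$ be the cut of the index $i$. Write $g_i=g_i^-+g_i^+$, where $g_i^-$ is the part in the blocks $\le p(i)$. Let $x_i=D_{p(i)}g_i/c_{p(i)}$, which agrees with $g_i$ on these blocks and has covariance at most $\id$. Define
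\[
f_i(B)=2\re\big((g_i^-)^*Bg_i^+\big),\qquad
\Phi_0(B)=\frac1{Rb}\sum_i\Big(|g_i^*Bg_i-\tr B|+|(g_i^-)^*Bg_i^+|\Big).
\]

\begin{lemma}\label{lm:group}
With probability at least $1-1/(100L)$, the group is \emph{regular}, meaning that:
\begin{enumerate}
\item $\norm{g_i}_{\ell_2}^2\le Cb$ for all $i$, and $\norm{\sum_ix_ix_i^*}_\infty\le CRb$;
\item $\Phi_0(B)\le C(\norm B_F+\norm B_1/\sqrt R)\le C_L\norm B_F$ for all $B$;
\item $\norm B_F\le C_L\big(\max_pd_R(B[p])+\frac1{Rb}\sum_i|f_i(B)|\big)$ for all $B=\up(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from the standard norm bounds for Gaussian vectors and matrices. The summands of $\Phi_0(B)$ have subexponential norm at most $C\norm B_F$, so (2) follows from Bernstein's inequality and Lemma~\ref{lm:upper}; see \cite{Ver}. Together they fail with probability at most $3e^{-b}\le1/(200L)$.

For (3), consider a run of $\ell\ge2$ consecutive blocks. Its inner cuts carry $m'=(\ell-1)\mu$ indices. The matrices $\up(UV^*)$ on this run need $D\le(\ell-1)\mu_0$ parameters. For $\ell k\ge2R$ this follows from Lemma~\ref{lm:corner}, since $(\ell k-R)/(\ell-1)$ increases with $\ell$. For $\ell k<2R$ we use all $\ell(\ell-1)k^2$ real entries. Apply Lemma~\ref{lm:small} with $N_i=\norm{B[p(i)]}_F$ and $s=\lceil(1-\eps/4)m'\rceil\ge D+\eps m'/2$. For $t=t(\eps,L)$ small, the following holds with probability at least $1-1/(200L)$: for every run and every such matrix, at least $\eps\mu/4$ indices are not small.

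Now normalize $\max_p\norm{B[p]}_F=1$, so that $\norm B_F\le\sqrt L$, and let $\zeta$ be the bracket in (3). Given $\tau<1$, there is $\theta\in\{\tau,\dots,\tau^L\}$ such that no corner has norm in $(\tau\theta,\theta]$. Take a maximal run whose inner cuts have corners of norm greater than $\theta$. Restricting $B$ to this run changes each of these corners by at most $2\tau\theta$. Lemma~\ref{lm:corner} then gives a matrix $B'$ on the run whose inner corners are within $e=2\tau\theta+L^2\zeta$ of those of $B$. Summing $|f_i(B')|$ over the run and using (2), we get
\[
\frac{\eps t}{2L}(\theta-e)\le\zeta+C_Le .
\]
For $\tau=\tau(\eps,L)$ small, this forces $\zeta\ge\tau^L/C_L$.
\end{proof}

We measure the diagonal $k\times k$ blocks $M_{qq}$ directly. For each of them we use $k+1$ mutually unbiased bases of $\CC^k$, scaled to length $\sqrt n$. Such bases exist because $k$ is a power of two, and their unit vectors satisfy $\sum_v(v^*Hv)^2=\norm H_F^2+(\tr H)^2$ for Hermitian $H$ \cite{WF}. This costs $n(k+1)=O(\eps rn)$ measurements and gives
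\begin{equation}\label{eq:diag}
\sum_q\big(\norm{M_{qq}}_F+|\tr M_{qq}|\big)\le\sqrt{6/\eps}\;\norm{\nA(M)}_{\ell_2}/\sqrt{Rn}.
\end{equation}
In view of \eqref{eq:nuc} and \eqref{eq:diag}, property \eqref{eq:nsp} follows once we find $\kappa=\kappa(\eps)>0$ such that no $M$ satisfies
\begin{equation}\label{eq:hyp2}
\norm M_F=1,\qquad\nu_r(M)\le\kappa\sqrt k,\qquad\norm{\nA(M)}_{\ell_2}\le\kappa\sqrt{Rn}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:large} when $n/k$ is bounded in terms of $\eps$]
Enlarge $n$ to the least multiple $b=Lk$ of $k$ with $b\ge n+2k$. Take a regular group and use the vectors $a_i=D_{p(i)}g_i$, together with the diagonal measurements. The total number is $(1+O(\eps))4r(n-r)$.

Assume \eqref{eq:hyp2}, and put $B=\up(\widehat M)$. By \eqref{eq:zoom}, $a_i^*Ma_i=f_i(B)+g_i^*\Delta_{p(i)}g_i$. By \eqref{eq:diag}, $\norm{\Delta_p}_F\le2\delta\norm B_F+C_\delta\kappa$ and $|\tr\Delta_p|\le C_\delta\kappa$. Lemmas~\ref{lm:grade} and~\ref{lm:group} give $\norm B_F\le C_L\delta\norm B_F+C_\delta\kappa$. For $\delta\le1/(2C_L)$ we obtain $1=\norm M_F\le C_\delta\kappa$, which is false for small $\kappa$.
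\end{proof}

\subsection{Many groups}
It remains to treat $n\ge Lk/\eps$, for a large $L=L(\eps)$ of our choice. We fix the parameters in the order
\[
t,\quad\tau,\quad L,\quad\delta,\quad\kappa,
\]
each depending only on $\eps$ and the preceding ones. The numbers $t$ and $\tau$ are unrelated to those in the proof of Lemma~\ref{lm:group}. We write $o(1)$ for quantities that become arbitrarily small when $\delta$, and then $\kappa$, is chosen small. Put
\[
b=Lk,\qquad\beta=R/b\in\Big[\frac1L,\frac3{\eps L}\Big],\qquad\rho=\lceil\sqrt{Rb}\,\rceil,\qquad Q=\lceil50/\eps\rceil .
\]
We take $L$ so large that $\sqrt\beta\le\eps/200$ and $\beta^{1/4}\le\tau^Q$. In particular, $\mu\ge4Rk$.

\emph{The measurements.}
Enlarge $n$ to a multiple $Jb$ of $b$. Let $T_j:\CC^b\to\CC^n$ be the embeddings of $J$ disjoint sets of coordinates, and put $\Psi_j=(\sqrt JT_j,\id_n)$. The summand $\CC^n$ of its domain plays the role of block $L+1$. Draw an independent group for each $j$, and add $\lceil\eps Rn\rceil$ \emph{extra} indices. Give every index $i$ an independent standard complex Gaussian vector $\gamma_i\in\CC^n$. Besides the diagonal measurements, we use
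\[
a_i=\Psi_jD_{p(i)}\binom{g_i}{\gamma_i}\quad(i\text{ in a regular group }j),\qquad a_i=\gamma_i\quad(i\text{ extra}).
\]
The total number is $(1+O(\eps))4r(n-r)$. Define
\begin{align*}
f_i(B,M)&=f_i(B)+2\sqrt J\re(x_i^*T_j^*M\gamma_i)&&(i\in j),\\
f_i(B,M)&=\gamma_i^*M\gamma_i-\tr M&&(i\text{ extra}),
\end{align*}
where $i\in j$ means that $i$ belongs to group $j$.

\emph{Step 1: the good event.}
By Markov's inequality, at most $J/(4L)$ groups are irregular, with probability at least $0.96$. With probability at least $0.99$, all $\gamma_i$ have length $O(\sqrt n)$, and then all $a_i$ have length at most $C_\delta\sqrt n$. Given the $g_i$, Lemma~\ref{lm:upper} applies to
\[
\Phi(F)=\frac1{Rn}\Big(\sum_i|\gamma_i^*F\gamma_i-\tr F|+\sum_{j\text{ regular}}\sum_{i\in j}\sqrt J\,|x_i^*T_j^*F\gamma_i|\Big).
\]
Indeed, Bernstein's inequality handles the first sum. The second is a sum of moduli of independent Gaussian variables, of total variance at most $CRn\norm F_F^2$ by Lemma~\ref{lm:group}(1). So Gaussian concentration applies to it.

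A \emph{type} consists of a set $\mathcal G$ containing all but at most $J/L$ groups, and numbers $p_j\in\{0,\dots,L-1\}$ for $j\in\mathcal G$. There are at most $(L+1)^J\le e^n$ types. To each type we attach the family
\begin{equation}\label{eq:family}
B_j'=\up(U_jV_j^*)\quad(j\in\mathcal G),\qquad M'=W(S_+S_+^*-S_-S_-^*)W^* .
\end{equation}
Here $U_j,V_j\in\CC^{b\times R}$ are supported on the block rows $>p_j$. The matrix $W$ is block diagonal, with block $U_j$ for $j\in\mathcal G$ and $\id_b$ otherwise. The matrices $S_\pm$ have $\rho$ columns and at most $2RJ$ rows. The number of real parameters is
\[
D\le\sum_{j\in\mathcal G}4Rk(L-p_j)+16\sqrt\beta Rn .
\]
Let $\mathcal I$ consist of the extra indices and of the indices $i\in j\in\mathcal G$ with $p(i)>p_j$. Then
\[
6Rn\ge|\mathcal I|\ge\eps Rn+\sum_{j\in\mathcal G}4Rk(L-1-p_j)\ge D+0.9\,\eps Rn .
\]
Put $N_i=\norm{M'}_F$ for extra indices, and $N_i=\norm{(B_j'[p(i)],\sqrt J(T_j^*M')_{\le p(i)})}_F$ otherwise. By \eqref{eq:ball}, Lemma~\ref{lm:small} applies with $s=D+\lceil\eps Rn/4\rceil$. Its failure probability, summed over the types, is at most $C^{Rn}t^{\eps Rn/4}$. This is below $0.01$ for a suitable $t$ that depends on $\eps$ \emph{but not on $L$}. Outside this event, for every type and every point in the closure of \eqref{eq:family},
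\begin{equation}\label{eq:many}
\#\{i\in\mathcal I:|f_i(B_j',M')|\ge tN_i\}\ge\eps Rn/2 .
\end{equation}
Fix a realization with all these properties, and assume \eqref{eq:hyp2}. Then $\tr M=o(1)$ and $\norm M_1\le3\sqrt R$, so $\Phi(M)\le C$. We will contradict \eqref{eq:many}.

\emph{Step 2: most groups have corners of nearly low rank.}
Let $N,E$ be as in \eqref{eq:nuc}. Put $H_j=\Psi_j^*M\Psi_j$ and $Y_j=\sqrt JT_j^*M$. Let $B_j$ be the part of $\up(\widehat H_j)$ in the first $L$ blocks, so that $\widehat H_j[p]=(B_j[p],(Y_j)_{\le p})$. For regular $j$ define
\begin{align*}
\kappa_j&=\sum_{q\le L}\big(\norm{(H_j)_{qq}}_F+|\tr(H_j)_{qq}|\big)+\frac{\tr(\Psi_j^*E\Psi_j)}{\sqrt k}+\frac1{Rb}\sum_{i\in j}|a_i^*Ma_i|,\\
z_j&=\norm{Y_j}_F+\frac1{Rb}\sum_{i\in j}\big(|x_i^*Y_j\gamma_i|+|\gamma_i^*M\gamma_i|\big).
\end{align*}
By \eqref{eq:diag} and \eqref{eq:hyp2}, $\sum_j\kappa_j\le C_L\kappa J$. By the bound on $\Phi(M)$, $\sum_jz_j\le CJ$. Let $\mathcal G$ be the set of regular $j$ with $\kappa_j\le\sqrt\kappa$ and $z_j\le4CL$. It omits at most $J/L$ groups.

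For $j\in\mathcal G$, Lemmas~\ref{lm:grade} and~\ref{lm:group}(2) give
\[
\zeta_j:=\max_{p\le L}d_R(\widehat H_j[p])+\frac1{Rb}\sum_{i\in j}|f_i(B_j,M)|\le C_L\delta(1+\norm{B_j}_F)+C_\delta\sqrt\kappa .
\]
Lemma~\ref{lm:group}(3) gives $\norm{B_j}_F\le C_L(\zeta_j+2z_j)$. For small $\delta$ and $\kappa$, these two inequalities imply $\norm{B_j}_F\le C_L$. Since $w_q\ge\delta^{-2}$ for $q\le L$, we conclude that
\begin{equation}\label{eq:good}
\zeta_j=o(1),\qquad J\norm{T_j^*MT_j}_F=o(1)\qquad(j\in\mathcal G).
\end{equation}

\emph{Step 3: approximation by the family \eqref{eq:family}.}
The groups contain at most $5Rn$ indices. Hence there is $\theta\in\{1,\tau,\dots,\tau^{Q-1}\}$ such that
\begin{equation}\label{eq:gap}
\#\{i\in j\in\mathcal G:\tau\theta<\norm{\widehat H_j[p(i)]}_F\le\theta\}\le\eps Rn/10 .
\end{equation}
Let $p_j$ be the largest $p\le L-1$ with $\norm{\widehat H_j[p]}_F\le\tau\theta$, where the corner for $p=0$ is empty. This defines a type. Apply Lemma~\ref{lm:corner} to $(B_j,Y_j)$, restricted to the blocks $>p_j$. We obtain $B_j'$ and $W_j$ such that $F_j=B_j[p_j]+(B_j|_{>p_j}-B_j')$ satisfies
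\begin{equation}\label{eq:inner}
\norm{F_j}_F\le2\tau\theta,\qquad\norm{F_j}_1\le2\tau\theta\sqrt R,\qquad\norm{(\id-P_{W_j})Y_j}_F\le2\tau\theta .
\end{equation}
The second bound uses $d_R(B_j[p_j])=o(1)$. For $p>p_j$ we have $B_j[p]-B_j'[p]=F_j[p]$.

Let $\Pi$ be block diagonal, with block $P_{W_j}$ for $j\in\mathcal G$ and $\id_b$ otherwise. By \eqref{eq:inner}, $\norm{(\id-\Pi)M}_F\le2\tau\theta$. Put $M'=\Pi M_\rho\Pi$, where $M_\rho$ is a best Hermitian rank-$\rho$ approximation of $M$. Then $((B_j'),M')$ lies in the closure of \eqref{eq:family}. Since $\norm{M-M_\rho}_F\le\norm M_1/\sqrt\rho\le3\beta^{1/4}$, the error $F=M-M'$ obeys
\[
\norm F_F\le7\tau\theta,\qquad\norm F_1\le6\sqrt R .
\]

\emph{Step 4: the measurements of the error.}
The nuclear norm of $F$ is too large for the first bound of Lemma~\ref{lm:upper}, so we use positivity once more. For each $j\in\mathcal G$, enlarge the $j$-th block of $\Pi$ so that its range contains that of $T_j^*N$. The resulting projection $\Pi'$ is admissible, and $P=\id-\Pi'$ satisfies $PN=0$. By \eqref{eq:nuc} and \eqref{eq:good},
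\[
\tr(P|M|)=\tr(PM)+2\tr(PE)\le\sqrt b\sum_{j\in\mathcal G}\norm{T_j^*MT_j}_F+2\nu_r(M)=o(1)\sqrt R .
\]
Therefore $F'=M-\Pi'M\Pi'$ satisfies
\[
\norm{F'}_1\le2\norm{PM}_1\le2\big(\tr(P|M|)\norm M_1\big)^{1/2}=o(1)\sqrt R .
\]
The decomposition $F=\Pi'F\Pi'+F'$ is orthogonal. The two bounds of Lemma~\ref{lm:upper} now give
\[
\Phi(F)\le C(\tau\theta+\sqrt\beta)+o(1)\le C'\tau\theta .
\]
For $i\in\mathcal I$ we have $f_i(B_j',M')=f_i(B_j,M)-f_i(F_j,F)$. The first terms sum in absolute value to $o(1)Rn$, by \eqref{eq:good} for the groups and by \eqref{eq:hyp2} for the extra indices. The second terms are controlled by $\Phi(F)$, \eqref{eq:inner} and the first inequality of Lemma~\ref{lm:group}(2). Thus, with an absolute constant,
\begin{equation}\label{eq:sum}
\sum_{i\in\mathcal I}|f_i(B_j',M')|\le C\tau\theta Rn .
\end{equation}

\emph{Step 5: conclusion.}
Discard from $\mathcal I$ the indices counted in \eqref{eq:gap}. Discard also the groups with $\sqrt J\norm{T_j^*F}_F>\theta/4$, which contain at most $C\tau^2Rn$ indices. Finally, discard the indices with $|f_i(B_j',M')|\ge t\theta/2$. By \eqref{eq:sum}, there are at most $C\tau Rn/t$ of these. If $\tau=c\eps t$, then fewer than $\eps Rn/2$ indices have been discarded.

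Each remaining index of a group has $N_i\ge\theta-2\tau\theta-\theta/4\ge\theta/2$. Each extra index has $N_i\ge1-7\tau\theta\ge\theta/2$. So all remaining indices satisfy $|f_i(B_j',M')|<tN_i$, contradicting \eqref{eq:many}. This completes the proof of Proposition~\ref{pr:large}, and with it that of Theorem~\ref{th:main}. \qed

\end{document}
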